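\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\J}{\mathcal J}
\newcommand{\G}{\mathcal G}
\newcommand{\La}{\Lambda}
\newcommand{\Symp}{\mathrm{Symp}}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\IEmb}{\Im\mathrm{Emb}}
\newcommand{\tM}{\widetilde M}

\begin{document}

\title[Large symplectic balls in $S^2\times S^2$]{The space of large symplectic balls in $S^2\times S^2$ as a homotopy fiber}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let the factors of $S^2\times S^2$ have areas $\mu$ and $1$. We give a short proof of the theorem of Anjos and Lalonde on the space of symplectic balls of capacity $c$ in this manifold, where $0<\mu-1\le c<1$. The Thom isomorphism shows that this space is the homotopy fiber of an explicit map from an $S^3$-bundle over $S^2\times S^2$ to $\Sigma^2SO(3)$, and the theorem is read off from that map. Its integral statements hold as originally given. One differential in each of its two minimal models is incorrect, and we prove the correct formulas.
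\end{abstract}

\maketitle

\noindent Subject classification: 53D35, 57R17, 55P62, 57S05.

\section{Introduction and preliminaries}\label{se:intro}

Fix $\mu$ and $c$ with $0<\mu-1\le c<1$. Let $M=(S^2\times S^2,\mu\omega_0\oplus\omega_0)$, where $\omega_0$ has area $1$, and let $F_\omega\to M$ be its bundle of symplectic frames. Write $\Emb=\Emb_\omega(c,\mu)$ for the space of symplectic embeddings into $M$ of the closed ball $B^4(c)$ of capacity $c$, with the $C^\infty$-topology. Write $\IEmb=\Emb/\Symp(B^4(c))$ for the space of their images.

Lalonde and Pinsonnault \cite{LP} showed that the space of unparametrized balls is equivalent to $M$ for capacities below $\mu-1$, and that this fails from $\mu-1$ on. Anjos and Lalonde \cite[Theorem 1.1]{AL} described the new homotopy type. We prove their theorem in the following form, where $\La$ denotes a free graded commutative $\Q$-algebra.

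\begin{thm}\label{thm:main}
Let $0<\mu-1\le c<1$.

\smallskip\noindent
1.a) $\IEmb$ is weakly equivalent to the total space of a non-trivial fibration
\[
\Omega\Sigma^2SO(3)/\Omega S^3\longrightarrow E\stackrel{\pi}{\longrightarrow}S^2\times S^2 .
\]
The fiber is the homotopy quotient defined by the double suspension $S^3\to\Sigma^2SO(3)$ of the generator of $\pi_1SO(3)$. The fibration has a section, and its homotopy groups split.

\smallskip\noindent
1.b) The minimal model of $\IEmb$ is $\La(a,b,e,f,g,h)$, with generators of degrees $2,2,3,3,3,4$ and
\[
da=db=dg=0,\qquad de=a^2,\qquad df=b^2,\qquad dh=(a+b)g .
\]
The ring $H^*(\IEmb;\Q)$ is the subalgebra of $\La(a,b,g,h)/\langle a^2,b^2,(a+b)g\rangle$ generated by $a$, $b$, $gh^n$ and $(a-b)h^n$, $n\ge0$. In particular, $\IEmb$ is not weakly equivalent to a finite-dimensional CW-complex.

\smallskip\noindent
2.a) $\Emb$ is weakly equivalent to the pull-back $E\times_MF_\omega$.

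\smallskip\noindent
2.b) The minimal model of $\Emb$ is $\La(a,e,f',g,v',h')$, with generators of degrees $2,3,3,3,3,4$. Here $de=a^2$ and the other generators are closed. Thus
\[
H^*(\Emb;\Q)=\La(a,f',g,v',h')/\langle a^2\rangle .
\]
\end{thm}

Parts 1.b) and 2.b) differ from \cite{AL}. In our notation, the formulas printed there are $dh=kbg$ and $dh'=-kag$ with $k\neq0$. \emph{These two formulas, and the cohomology rings derived from them, are false}; see Corollary~\ref{cor:error}. The other assertions are unchanged.

The proof in \cite{AL} computes the Pontryagin ring of the symplectomorphism group of the blow-up, following Anjos \cite{An}. It identifies that group with an amalgam of topological groups and compares it with the amalgam found by Anjos and Granja \cite{AG} for $\Symp(M)$. The minimal models are then approached through Whitehead products and an Eilenberg--Moore spectral sequence. Anjos, Lalonde and Pinsonnault \cite{ALP} later treated all $\mu$, obtaining the fibration rationally. They decompose the classifying spaces by the method of Abreu, Granja and Kitchloo \cite{AGK}, which uses deformations of integrable complex structures and a slice theorem producing an $A_\infty$-action near each stratum. They compare the two groups by inflation.

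We need none of these tools. The two pushout decompositions in Proposition~\ref{prop:pushout} are due to \cite{AG} and \cite{AL}, but we prove both at once from the Thom isomorphism. The underlying principle, that the Euler class of a stratum is not a zero divisor, is that of Atiyah and Bott \cite{AB}. The tube in Lemma~\ref{le:thom} also appears in \cite{AGK,ALP}; since we use it only in cohomology, no slice theorem is required. We then write each pushout as the Borel construction of a join. For $\Symp(M)$ this corresponds to the fiber sequence in \cite[\S4]{AG}. Comparing the two joins gives a finite-dimensional description from which all four parts follow.

We now state the symplectic background. It is also the starting point of \cite{AL} and \cite{ALP}. Let $G=\Symp(M)$. Let $o\in S^2\subset\R^3$ be the north pole, $S^1\subset SO(3)$ its stabilizer, and $p=(o,o)$. Let $\iota_0$ be the standard Darboux chart centered at $p$, put $B_c=\iota_0(B^4(c))$, and let $\tM$ be the blow-up along this ball. For $H=SO(3)$ or $H=S^1$, set
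\[
L(H)=H\times H\times S^1,\qquad K_0(H)=H\times H\times1,\qquad K_1(H)=\Delta H\times S^1,
\]
where $\Delta H\subset H\times H$ is the diagonal. We abbreviate $L=L(SO(3))$, $T=L(S^1)$ and $T_i=K_i(S^1)$.

\medskip\noindent
{\bf (A) Balls} \cite[\S2]{LP}. For each capacity less than $1$, the group $G$ acts transitively on the symplectic embeddings of the ball. The maps $G\to\IEmb$ and $\Emb\to\IEmb$ are fiber bundles, and $U(2)\to\Symp(B^4(c))$ is a homotopy equivalence. Let $\Symp(M,B_c)$ be the stabilizer of the set $B_c$, and let $\Gamma_{\rm lin}$ consist of its elements that are unitary linear near $B_c$ in the chart $\iota_0$. Then the natural homomorphisms
\[
\Symp(M,B_c)\longleftarrow\Gamma_{\rm lin}\longrightarrow\Symp(\tM)
\]
are homotopy equivalences.

\medskip\noindent
{\bf (B) Strata.} Let $(W,H)$ be $(M,SO(3))$ or $(\tM,S^1)$, and let $\J$ be the contractible Fr\'echet manifold of compatible almost complex structures on $W$. Let $U_1\subset\J$ consist of the $J$ that admit a holomorphic sphere in the class of the antidiagonal, and put $U_0=\J\setminus U_1$. Then $U_1$ is a closed co-oriented submanifold of codimension $2$, along which the sphere is unique and varies smoothly. There are integrable $J_i\in U_i$ with stabilizers $K_i(H)$ such that the orbit maps
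\[
\Symp(W)/K_i(H)\longrightarrow U_i,\qquad i=0,1,
\]
are weak equivalences. These structures are as follows.
\begin{itemize}
\item On $M$, $J_0$ and the action of $K_0(H)$ are the product ones. The surface $(M,J_1)$ is the second Hirzebruch surface, with the diagonal and antidiagonal as sections of square $2$ and $-2$. In $K_1(H)$, the factor $\Delta H$ acts diagonally, and $S^1$ rotates the fibers once about these two sections. See \cite{Ab}, \cite[\S2]{AM} and \cite{Mc}.
\item On $\tM$, $J_i$ and $T_i$ are the complex structure and torus of the toric blow-up of size $c$ of $(M,T_i)$ at $p$, carried to $\tM$ by any symplectomorphism. See \cite[\S4]{LP}, restated in \cite[\S2.4]{ALP}. This is where $c\ge\mu-1$ is used: for smaller $c$ there is a third stratum.
\end{itemize}

Section~\ref{se:type} proves the integral statements. The minimal models are computed in \S\ref{se:mm1} and \S\ref{se:mm2}, and the cohomology rings in \S\ref{se:rings}.

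\section{The homotopy types of $\IEmb$ and $\Emb$}\label{se:type}

We use a functorial model for classifying spaces, and write $Z_{hK}$ for the Borel construction of a $K$-space $Z$. In this section cohomology has coefficients in an arbitrary field. We have $H^*(BK_1(H))=H^*(BH)[z]$, where $z$ is the universal Euler class of the factor $S^1$.

Consider the following condition on a topological group $\G$ containing copies of $K_0=K_0(H)$ and $K_1=K_1(H)$:
\begin{itemize}
\item[$(*)$] $\G$ is path connected, and for every field the composite
\[
H^*(B\G,BK_0)\longrightarrow H^*(B\G)\longrightarrow H^*(BK_1)
\]
is injective with image the ideal $\langle z\rangle$.
\end{itemize}
This condition involves only the homotopy classes of the two maps $BK_i\to B\G$. It is therefore unaffected by weak equivalences of groups, and by conjugating $K_1$ while leaving $K_0$ in place.

\begin{lemma}\label{le:thom}
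In both cases of {\rm (B)}, the group $\G=\Symp(W)$ satisfies $(*)$.
\end{lemma}

\begin{proof}
Since $U_1$ has codimension $2$, the space $U_0\simeq\G/K_0$ is path connected. Hence so is $\G$.

Let $C$ be the $J_1$-holomorphic sphere of square $-2$, with normal bundle $\nu\cong\mathcal O(-2)$. A vector $A\in T_{J_1}\J$ is a symmetric antilinear endomorphism of $TW$. The normal component of $A|_{TC}$ is a $\nu$-valued $(0,1)$-form on $C$, and every such form arises in this way. If $A$ is tangent to $U_1$, the linearized Cauchy--Riemann equation says that this form is $\bar\partial$-exact. We obtain a $K_1$-equivariant surjection
\[
T_{J_1}\J/T_{J_1}U_1\longrightarrow H^1(C,\nu)\cong\C,
\]
which is an isomorphism by dimension. The factor $S^1$ fixes $C$ and rotates $\nu$ once, so it acts on this plane with weight $\pm1$. The action of $\Delta H$ on $\nu$ extends to $SO(3)$ in both cases, because the blow-up takes place away from $C$. So $\Delta H$ acts trivially on the plane, and the equivariant Euler class of the plane is $\pm z$.

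By averaging, realize the plane as an invariant complement to $T_{J_1}U_1$. The equivariant map $A\mapsto J_1\exp(-J_1A)$ sends a small disc in it to a $K_1$-invariant disc $D\subset\J$ that meets $U_1$ only at its center $0$, and transversally. Consider the $\G$-map
\[
\psi:\G\times_{K_1}(D,D\setminus0)\longrightarrow(\J,U_0),\qquad[\phi,J]\longmapsto\phi_*J .
\]
The preimage of $U_1$ is the zero section, and each disc is transverse to $U_1$. So $\psi$ pulls back the Thom class of $U_1$ to a Thom class of the disc bundle. On the zero section, $\psi$ is the weak equivalence $\G/K_1\to U_1$. By naturality of the ordinary Thom isomorphism, $\psi$ induces an isomorphism in relative cohomology. It therefore does so after the Borel construction too, and
\[
H^*(B\G,BK_0)\cong H^*_{\G}(\J,U_0)\cong H^*_{K_1}(D,D\setminus0)\cong H^{*-2}(BK_1).
\]
Under these identifications the map in $(*)$ is $H^*_{K_1}(D,D\setminus0)\to H^*_{K_1}(D)$. This is multiplication by the Euler class $\pm z$, which is injective with image $\langle z\rangle$.
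\end{proof}

Let $\Gamma\subset G$ be the subgroup preserving both $B_c$ and $p$. The quotient $\Symp(M,B_c)/\Gamma$ is the interior of $B_c$, which is contractible. By (A), the maps $\Gamma_{\rm lin}\to\Gamma$ and $G/\Gamma\to\IEmb$ are weak equivalences. Thus $\IEmb$ is weakly equivalent to the homotopy fiber of $B\Gamma\to BG$.

\begin{lemma}\label{le:ball}
The group $\Gamma$ contains both tori $T_0,T_1\subset G$, and satisfies $(*)$ with respect to them.
\end{lemma}

\begin{proof}
Both tori contain the diagonal circle, so they preserve its Hamiltonian
\[
\chi(x,y)=\tfrac{\mu}{2}(1-x_3)+\tfrac12(1-y_3).
\]
This function vanishes at $p$ and is at least $1$ at its other critical points. In the standard chart of the toric manifold $(M,T_i)$ at the vertex $p$ we have $\chi=\pi(|z_1|^2+|z_2|^2)$, because the diagonal circle acts on $T_pM$ by scalars. Since $\chi\ge1$ at the other vertices of the moment polygon, the chart contains the open ball of capacity $1$. We get two symplectic parametrizations $\iota_0,\iota_1$ of $\{\chi<1\}$ by this ball, with $T_i$ unitary in the chart $\iota_i$. Both send $B^4(c)$ onto $\{\chi\le c\}=B_c$. In particular $T_0,T_1\subset\Gamma$.

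Apply (A) to a slightly larger capacity to find $\phi\in G$ with $\phi\iota_0=\iota_1$ near $B^4(c)$. Then $\phi\in\Gamma$, and the tori $T_0$ and $\phi^{-1}T_1\phi$ lie in $\Gamma_{\rm lin}$. Their images in $\Symp(\tM)$ are the tori described in (B). By Lemma~\ref{le:thom}, this pair satisfies $(*)$ in $\Symp(\tM)$, hence in $\Gamma_{\rm lin}$, hence in $\Gamma$. Now conjugate the second torus by $\phi$.
\end{proof}

Let $X_H$ be the double mapping cylinder of $BK_0(H)\leftarrow B\Delta H\to BK_1(H)$.

\begin{prop}\label{prop:pushout}
The maps $X_{SO(3)}\to BG$ and $X_{S^1}\to B\Gamma$ induced by the inclusions of subgroups are weak equivalences.
\end{prop}

\begin{proof}
Write either map as $X_H\to B\G$, and consider
\[
H^*(B\G,BK_0)\longrightarrow H^*(X_H,BK_0)\cong H^*(BK_1,B\Delta H)\longrightarrow H^*(BK_1).
\]
The last arrow is injective with image $\langle z\rangle$, because $K_1=\Delta H\times S^1$. By $(*)$, the composite has the same property. So the first arrow is an isomorphism. By the five lemma, $X_H\to B\G$ is a cohomology isomorphism over every field, and hence an integral homology isomorphism. All the groups are connected, so both spaces are simply connected, and Whitehead's theorem applies.
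\end{proof}

We can now define $E$ and $\pi$. Let $L(H)$ act on the join $Y_H=H*S^1=\Sigma^2H$ by
\[
(\alpha,\beta,t)\cdot R=\alpha R\beta^{-1}\quad(R\in H),\qquad(\alpha,\beta,t)\cdot w=tw\quad(w\in S^1).
\]
Put $Y=Y_{SO(3)}$, and let $y_0$ be the point $w=1$ of the second factor. The inclusion of $Y_{S^1}=S^3$ in $Y$ is $T$-equivariant, so it extends to an $L$-map
\[
q:N=L\times_TS^3\longrightarrow Y.
\]
The manifold $N$ is an oriented linear $S^3$-bundle over $L/T$. We identify $L/T$ with $M$ by $(\alpha,\beta,t)\mapsto(\alpha o,\beta o)$. Define $E$ to be the homotopy fiber of $q$ over $y_0$, and $\pi$ to be the composite of the fibrations $E\to N\to M$.

\begin{proof}[Proof of Theorem~\ref{thm:main}, 1.a)]
The join $Y_H$ is the double mapping cylinder of $S^1\leftarrow H\times S^1\to H$. As a diagram of $L(H)$-spaces, this is
\[
L(H)/K_0(H)\longleftarrow L(H)/\Delta H\longrightarrow L(H)/K_1(H).
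\]
So there is a weak equivalence $X_H\to(Y_H)_{hL(H)}$, natural in $H$. Since $(S^3)_{hT}\simeq N_{hL}$, we obtain a commutative diagram
\begin{equation}\label{eq:main}
\vcenter{\xymatrix{
B\Gamma\ar[d]&X_{S^1}\ar[l]_-{\simeq}\ar[r]^-{\simeq}\ar[d]&N_{hL}\ar[d]^{q_{hL}}\\
BG&X_{SO(3)}\ar[l]_-{\simeq}\ar[r]^-{\simeq}&Y_{hL}.
}}
\end{equation}
The maps $q_{hL}$ and $q$ have the same homotopy fiber. Hence $\IEmb\simeq E$.

The fiber $\pi^{-1}(p)$ is the homotopy fiber of $S^1*S^1\to SO(3)*S^1$. This map is the double suspension of the generator $S^1\subset SO(3)$ of the fundamental group, and its homotopy fiber is the homotopy quotient $\Omega\Sigma^2SO(3)/\Omega S^3$.

Since $T_0$ fixes $y_0$, the formula $(\alpha o,\beta o)\mapsto[(\alpha,\beta,1),y_0]$ defines a section of $N\to M$. The map $q$ sends this section to $y_0$, so constant paths lift it to a section of $\pi$. The homotopy sequence of $\pi$ therefore splits. Non-triviality is checked in \S\ref{se:rings}.
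\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, 2.a)]
Write $Sp=Sp(4,\R)$, and let $\rho:\Gamma\to Sp$ be the derivative at $p$. The space $\Emb$ fibers over the space $G/\Gamma$ of pointed balls. The fiber is the group of symplectomorphisms of $B^4(c)$ fixing $0$, which is equivalent to $U(2)$ by (A). Taking derivatives at $0$ thus gives a weak equivalence $\Emb\to G\times_\Gamma Sp$. The target is the principal bundle classified by $G/\Gamma\to B\Gamma\to BSp$. We must identify this bundle with $\pi^*F_\omega$.

On $T_0$ we have $\rho(\alpha,\beta,1)=\operatorname{diag}(\alpha,\beta)$. On $T_1$ we have $\rho(\alpha,\alpha,t)=\alpha\kappa(t)$ for some homomorphism $\kappa:S^1\to Sp$. Since $\kappa$ commutes with the scalars, it is unitary. Conjugating along a path in $U(2)$ deforms it to a homomorphism $\operatorname{diag}(t^m,t^n)$, and does not change $\rho$ on $\Delta S^1$. Hence $X_{S^1}\to B\Gamma\to BSp$ is homotopic to
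\[
X_{S^1}\longrightarrow BT\xrightarrow{\ B\sigma\ }BSp,\qquad\sigma(\alpha,\beta,t)=\operatorname{diag}(\alpha t^m,\beta t^n).
\]
In \eqref{eq:main}, the map $X_{S^1}\to BT$ corresponds to $N_{hL}\to(L/T)_{hL}$. So our bundle corresponds to $\pi^*(L\times_TSp)$, with $T$ acting through $\sigma$. Finally,
\[
L\times_TSp=(SO(3)\times SO(3))\times_{T_0}Sp=F_\omega .\qedhere
\]
\end{proof}

\begin{rmk}
In \cite{AL} the fibration is defined as $P_{SO(3)}/P_{S^1}\to L/T$, where $P_H$ is the amalgam of $K_0(H)$ and $K_1(H)$ over $\Delta H$. The map $X_H\to BL(H)$ factors through $BP_H$, and $X_H\to BP_H$ is a weak equivalence by \cite[\S3]{AG}. So that fibration is equivalent to ours. We do not use this fact.
\end{rmk}

\section{The minimal model of $\IEmb$}\label{se:mm1}

From now on coefficients are rational. We use one standard rule \cite[\S15]{FHT}, for a map $Z\to Z'$ of simply connected spaces of finite rational type. If $H^*(Z')$ is free on classes $\eta_j$, then a model of the homotopy fiber is obtained from a model of $Z$ by adjoining generators whose differentials represent the pull-backs of the $\eta_j$.

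Let $a,b\in H^2(M)$ be the orientation classes of the two factors. The minimal model of $M$ is $\La(a,b,e,f)$, with $de=a^2$ and $df=b^2$. The sphere bundle $N\to M$ has a section, so its Euler class vanishes. Thus $N$ has minimal model $\La(a,b,e,f,g)$ with $dg=0$, where $g$ integrates to $1$ on the fiber. The space $Y=\Sigma^2SO(3)$ is $2$-connected, and $H^*(Y)=\La(\eta)$. Here $\eta$ has degree $5$ and is dual to a point of the open subset $O=SO(3)\times S^1\times(0,1)$ of the join.

\begin{lemma}\label{le:k}
We have $q^*\eta=\pm(a+b)g$.
\end{lemma}

\begin{proof}
Since $H^5(N)=H^2(M)\,g$, we have $q^*\eta=\ell g$, where $\ell\in H^2(M)$ is the integral of $q^*\eta$ along the fibers of $N\to M$. The map $q$ identifies the fiber over $(x,y)$ with
\[
\{R\in SO(3):Ry=x\}*S^1\subset Y.
\]
So $q$ is a smooth $S^2$-bundle over $O$, and the preimage of the point $(1,1,\frac12)$ projects diffeomorphically onto the diagonal of $M$. This preimage is Poincar\'e dual to $q^*\eta$. Hence, up to sign, $\ell$ is the class $a+b$ dual to the diagonal.
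\end{proof}

By the rule above, a model of $E$ is obtained from that of $N$ by adjoining $h$ with $dh=(a+b)g$. All differentials are quadratic, so this model is minimal. It is the model stated in 1.b).

\section{The minimal model of $\Emb$}\label{se:mm2}

By 2.a), $\Emb$ is the homotopy fiber of the map $E\to BU(2)$ classifying $\pi^*TM$. The Chern classes of $M$ are $c_1=2(a+b)$ and $c_2=4ab$. After rescaling, we obtain the model
\[
\La(a,b,e,f,g,h,u,v),\qquad du=a+b,\quad dv=ab .
\]
Replace $f,v,h$ by the closed generators
\[
f'=f-e-(b-a)u,\qquad v'=v+e-au,\qquad h'=h-ug .
\]
The model becomes the tensor product of differential algebras
\[
\La(u,a+b)\otimes\La(a,e,f',g,v',h').
\]
The first factor is acyclic, and the second is the minimal model stated in 2.b).

\section{Cohomology rings}\label{se:rings}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
The ring in 2.b) is immediate from the model. For 1.b), replace $\La(a,b,e,f)$ by the quasi-isomorphic quotient $\mathcal A=\Q[a,b]/\langle a^2,b^2\rangle$. In $\mathcal A\otimes\La(g,h)$ we have
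\[
d(\xi h^n)=n(a+b)\xi\,gh^{n-1},\qquad d(\xi gh^n)=0\qquad(\xi\in\mathcal A).
\]
So the coboundaries form the ideal $\langle(a+b)g\rangle$. The annihilator of $a+b$ in $\mathcal A$ is $\langle a-b\rangle$, so the algebra of cocycles is generated by $a$, $b$, $gh^n$ and $(a-b)h^n$. This gives the stated ring. It has the basis
\[
1,\ a,\qquad(a-b)h^n,\ gh^n,\ abh^n,\ agh^n\quad(n\ge0).
\]
Thus $H^j(\IEmb)$ is one-dimensional for every $j\ge3$, which is impossible for a finite-dimensional complex.

Finally, the fiber of $\pi$ has model $\La(g,h)$ with zero differential, since $\eta$ vanishes on $S^3$. If $\pi$ were trivial, $H^4(E)$ would be two-dimensional. So $\pi$ is non-trivial.
\end{proof}

\begin{cor}\label{cor:error}
The algebras with $dh=kbg$ and $dh'=-kag$, $k\ne0$, given in \cite[Theorem 1.1]{AL} are not models of $\IEmb$ and $\Emb$.
\end{cor}

\begin{proof}
In the cohomology of the first algebra, $b$ is a non-zero class of square zero that annihilates $H^3$. In $H^2(\IEmb)$, the annihilator of $H^3$ is spanned by $a+b$, whose square $2ab$ is not zero. The second algebra has $H^4=0$, whereas $H^4(\Emb)=\Q h'$.
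\end{proof}

\begin{rmk}
The error in \cite[\S4]{AL} is the claim that the Whitehead product $[a,g]$ of the dual homotopy classes vanishes. The argument given would factor the non-zero class $a\in\pi_2$ through $S^3$. The Koszul complex in that section agrees with our formula. In its notation, $r$ and $s$ are the two classes of square zero, $H^3$ is spanned by $\alpha(r-s)$, and $d\delta=(r+s)\cdot\alpha(r-s)$.
\end{rmk}

\end{document}
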